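# A direct proof of the trend to equilibrium for the degenerate linear Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han-Kwan and Léautaud proved that all solutions of the linear Boltzmann equation on the torus, with an external potential and a degenerate collision kernel, converge if and only if almost every characteristic meets the region where collisions occur. They also identified the limit. We give a short, self-contained proof of this theorem under the same assumptions. It rests on one local inequality, obtained by changing variables from velocity to position, and uses no averaging lemma, weak limit or inversion of the divergence. The same inequality yields their criterion for exponential convergence. Two examples show that this second criterion needs a correction, and we prove the corrected statement.

## 1. Introduction

We consider the equation

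$$
\partial_t f+v\cdot\nabla_x f-\nabla_xV\cdot\nabla_v f=\int_{\mathbb R^d}\big[k(x,v',v)f(v')-k(x,v,v')f(v)\big]\,dv' \tag{1.1}
$$

for $t\ge0$ and $z=(x,v)\in Z:=\mathbb T^d\times\mathbb R^d$, with $V\in W^{2,\infty}(\mathbb T^d)$. Put $\mathcal M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $\tilde k(x,v',v)=k(x,v',v)/\mathcal M(v)$. Our standing assumptions are those of Han-Kwan and Léautaud [HKL].

**A1.** The kernel $k$ is continuous and nonnegative.

**A2.** For all $(x,v)$, the collision frequency $b(x,v):=\int k(x,v,v')\,dv'$ is equal to $\int\tilde k(x,v',v)\mathcal M(v')\,dv'$.

**A3.** $\operatorname{ess\,sup}_x\iint\tilde k(x,v',v)^2\mathcal M(v)\mathcal M(v')\,dv\,dv'<\infty$.

The kernel may vanish on large sets, so collisions alone need not bring the gas to equilibrium. The two questions are when solutions converge, and when they do so at a uniform exponential rate.

For $V=0$, Bernard and Salvarani [BS] and Mokhtar-Kharroubi [MK] related exponential convergence to the control condition of Bardos, Lebeau and Rauch [BLR]. The general setting above is treated in [HKL] by a contradiction argument modelled on Lebeau's [Leb]. That argument combines unique continuation, velocity averaging lemmas and defect measures.

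Three other methods are available for particular classes of kernels.

- Evans and Moyano [EM] apply Doeblin's theorem, for kernels $\sigma(x)p(v,v')$ with a lower bound on $p$.
- Dietert, Hérau, Hutridurga and Mouhot [DHHM1, DHHM2] treat collision operators $\sigma(x)\mathcal L$, where $\mathcal L$ has a spectral gap. They follow trajectories and invert the divergence with Bogovskii's operator. They also remark that their method gives convergence without a rate under a non-uniform control condition.
- For $V=0$, strong convergence has been deduced from general theorems on positive semigroups that dominate an integral operator [PR, GG]; see the account in [LMK].

The closest of these to the present paper is [DHHM2], since we too bound the solution directly by its dissipation. We need no spectral gap in velocity, and we replace the divergence inequality by a change of variables. Beyond basic measure theory and Hilbert space facts, the proof uses only Picard iteration, Brouwer's theorem and the area formula.

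## 2. Overview of the paper

### 2.1. Some definitions

The geometric notions below come from [HKL], whose arXiv numbering we use. Let $\phi_t=(X_t,\Xi_t)$ be the flow of the Hamiltonian $H=|v|^2/2+V(x)$. Set

$$
\omega=\{b>0\},\qquad \tilde\Omega=\bigcup_{s\ge0}\phi_{-s}(\omega).
$$

Both sets are open. By A1 and A2, if $k(x,v,v')>0$, then $(x,v)$ and $(x,v')$ lie in $\omega$. We call such a pair of points a *collision pair*. Every point of $\omega$ belongs to one.

**Definition 2.1.** The *almost everywhere infinite time geometric control condition* (a.e.i.t. GCC) holds if $Z\setminus\tilde\Omega$ is a null set.

**Definition 2.2.** Two open sets are *linked* if some trajectory meets both, or if some collision pair has one point in each. Linking generates an equivalence relation on the connected components of $\tilde\Omega$. The *classes* $U_j$, $j\in J$, are the unions of equivalent components.

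The classes form a countable open partition of $\tilde\Omega$. The backward orbit of a point of $\tilde\Omega$ is a connected subset of $\tilde\Omega$. Hence no trajectory meets two distinct components, and

$$
\phi_{-s}(U_j)\subset U_j\quad(s\ge0),\qquad\text{each collision pair lies in a single }U_j. \tag{2.1}
$$

Let $F=e^{-V}\mathcal M/\int e^{-V}dx$. The probability measure $\mu=F\,dz$ is invariant under the flow. We write $f=uF$, which turns (1.1) into

$$
(\partial_t+v\cdot\nabla_x-\nabla_xV\cdot\nabla_v)u=\mathcal Cu:=Ku-bu,\qquad
Ku(x,v)=\int\tilde k(x,v',v)u(x,v')\mathcal M(v')\,dv'. \tag{2.2}
$$

We denote by $\|\cdot\|$ the norm of $L^2(\mu)$. Up to a constant factor, $\|u\|$ is the weighted norm $\|f\|_{\mathcal L^2}$ of [HKL]. The solution with datum $u_0$ is $u(t)=S_tu_0$, constructed in Section 4.1. With $\langle u\rangle_N$ the $\mu$-average of $u$ over $N$, define the orthogonal projection

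$$
Pu=\sum_{j\in J}\langle u\rangle_{U_j}\mathbf 1_{U_j}.
$$

**Definition 2.3.** Consider the functions $u\in C([0,\infty);L^2(\mu))$ such that

$$
(\partial_t+v\cdot\nabla_x-\nabla_xV\cdot\nabla_v)u=0,\qquad \mathcal Cu=0. \tag{2.3}
$$

The *generalized unique continuation property* holds if they all satisfy $u(t)=Pu(0)$. The *unique continuation property* holds if they are all constant.

### 2.2. Convergence to equilibrium

The main theorem of [HKL] is their Theorem 5.1, which contains their Theorem 2.1. We prove it in full.

**Theorem 2.4.** *Under A1–A3, the following are equivalent.*

*(i) The generalized unique continuation property holds.*

*(ii) The a.e.i.t. GCC holds.*

*(iii) For every $u_0\in L^2(\mu)$, $\|S_tu_0-Pu_0\|\to0$ as $t\to\infty$.*

*(iv) Every solution converges in $L^2(\mu)$ to a stationary solution.*

*In that case the functions $\mathbf 1_{U_j}$ form an orthogonal basis of the stationary solutions.*

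**Corollary 2.5** ([HKL, Theorem 2.2]). *Under A1–A3, the following are equivalent: the unique continuation property; the a.e.i.t. GCC together with $\#J=1$; the convergence $S_tu_0\to\int u_0\,d\mu$ for all $u_0\in L^2(\mu)$.*

In [HKL] the classes in this corollary are counted on the components of $\omega$. Appendix A checks that the number is the same.

The idea of the proof is as follows. Suppose that little energy is dissipated. Near a collision pair, $u$ is then close to a function $\rho(t,x)$. It also changes little along characteristics, so $\rho(t+s,X_s(x,v))$ is close to $\rho(t,x)$. As $v$ varies, $X_s(x,v)$ covers a ball that does not depend on $x$. Thus $\rho(t,\cdot)$ is almost constant locally, and connectedness spreads this to the whole class.

Several ingredients have antecedents. Varying $v$ along short characteristics is how [HKL] treats solutions with *zero* dissipation, and Lemma 4.2 is a quantitative form of that observation. The passage from velocity to position is standard in Doeblin lower bounds [CCEY, EM]. Comparing values along paths is the usual way to prove Poincaré inequalities, including kinetic ones [GM, NZ]. The form of Proposition 5.2, with a small remainder, is familiar from [RW] and [DHHM2].

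### 2.3. Exponential convergence to equilibrium

The Lebeau constant is

$$
C^-(\infty)=\sup_{T>0}\ \inf_{z\in Z}\ \frac1T\int_0^Tb(\phi_tz)\,dt .
$$

We write $C^-_{\rm ess}(\infty)$ for the same quantity with an essential infimum. Consider four statements.

- **(a)** $C^-(\infty)>0$.
- **(a\*)** $C^-_{\rm ess}(\infty)>0$.
- **(b)** There are $C,\gamma>0$ such that $\|S_tu_0-\bar u\|\le Ce^{-\gamma t}\|u_0-\bar u\|$ for all $u_0$ and $t\ge0$, with $\bar u=\int u_0\,d\mu$.
- **(c)** The same holds with $\bar u$ some stationary solution depending on $u_0$.

Theorem 2.3 of [HKL] states that (a), (b) and (c) are equivalent under a further assumption A3′. That assumption implies that $b$ is locally bounded, and it holds whenever $b$ is bounded. Section 3 shows that both (a) ⇒ (b) and (b) ⇒ (a) can fail in this generality. The first implication needs uniform control of large velocities:

**A4.** $\displaystyle\lim_{R\to\infty}\operatorname{ess\,sup}_x\iint_{\max(|v|,|v'|)>R}\tilde k(x,v',v)^2\mathcal M(v)\mathcal M(v')\,dv\,dv'=0$.

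**Theorem 2.6.** *Assume A1–A4 and that $b$ is locally bounded. Then*

$$
\text{(a)}\Rightarrow\text{(b)}\Rightarrow\text{(c)}\Leftrightarrow\text{(a*)}.
$$

*If $b$ is continuous, all four statements are equivalent. The implication* (c) ⇒ (a\*) *requires only A1–A3.*

If $\tilde k$ grows at most polynomially, which is the standard case in [HKL], then A4 holds and $b$ is continuous.

### 2.4. Organization of the paper

Section 3 contains the two examples; the proofs do not depend on it. Section 4 establishes the local inequality. Theorem 2.4 and Corollary 2.5 are proved in Section 5, and Theorem 2.6 in Section 6. We do not discuss the variants of [HKL] for domains with boundary or for manifolds.

## 3. Remarks and examples

In both examples $V=0$, $\tilde k$ is symmetric in $(v,v')$, and $b$ is bounded. Thus A2 and A3′ hold.

### 3.1. A constant collision frequency without exponential convergence

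Let $d=2$. Choose continuous functions $\chi_n:\mathbb T\to[0,1]$ with disjoint supports, and nonzero $g_n\in C^1(\mathbb T)$ supported in $\{\chi_n=1\}$. Choose $\delta_n\le1/4$ with $\delta_n\|g_n'\|_{L^2}/\|g_n\|_{L^2}\to0$. Finally choose continuous $\psi_n:\mathbb R^2\to[0,1]$, supported in the ball of centre $(n,0)$ and radius $\delta_n$, such that

$$
m_n:=\int\psi_n\mathcal M>0,\qquad \lambda_n:=m_n^{-1}\int\psi_n^2\mathcal M\to1 .
$$

Put $a(x,v)=\sum\chi_n(x_2)\psi_n(v)$ and $\bar a(x)=\sum\chi_n(x_2)m_n\le1/2$. Both are continuous, the second because $m_n\to0$. Define

$$
\tilde k(x,v',v)=\frac{(1-a(x,v))(1-a(x,v'))}{1-\bar a(x)}+\sum_n\chi_n(x_2)\frac{\psi_n(v)\psi_n(v')}{m_n}.
$$

This kernel is continuous, and its $L^2(\mathcal M\otimes\mathcal M)$ norm is at most $3$ for each $x$. Moreover $b\equiv1$, so $C^-(\infty)=1$ and $P$ is the mean.

Let $u_n$ be $g_n(x_2)\psi_n(v)$, normalized in $L^2(\mu)$. Then $\langle Ku_n,u_n\rangle\ge\lambda_n$, so (4.2) and (4.4) give $\|\mathcal Cu_n\|^2\le2(1-\lambda_n)\to0$. Also $\|v\cdot\nabla_xu_n\|\to0$, since $|v_2|\le\delta_n$ on the support. Consequently

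$$
\|S_tu_n-u_n\|\le t\,\|\mathcal Cu_n-v\cdot\nabla_xu_n\|\to0 .
$$

Since $\|Pu_n\|\le\mu(\operatorname{supp}u_n)^{1/2}\to0$, we get $\|S_t-P\|\ge1$ for every $t$. So (a) holds, while (b) and (c) fail.

In [HKL], the missing uniformity is used in the proof of Corollary B.1, where a supremum in $x$ is moved inside a velocity integral.

### 3.2. Exponential convergence with a vanishing Lebeau constant

Take continuous $\beta_n\ge0$ supported in $\{n\le|v|\le n+1\}$, $n\ge1$, with $\int\beta_n\mathcal M=1$. Take a decreasing sequence of continuous cutoffs $h_n:\mathbb R^d\to[0,1]$, each equal to $1$ near $0$, whose supports shrink to $\{0\}$ so fast that $\sum\|h_n\|_{L^2(\mathcal M)}\|\beta_n\|_\infty<\infty$. With $\alpha_n=h_n-h_{n+1}$ and $\eta(v)=\min(|v|,1)$, set

$$
\tilde k(v',v)=\eta(v)\eta(v')+\sum_n\big[\alpha_n(v)\beta_n(v')+\beta_n(v)\alpha_n(v')\big].
$$

The sum is locally finite and converges in $L^2(\mathcal M\otimes\mathcal M)$, so A1–A4 hold. The frequency $b$ is bounded, $b(0)=0$, and $b\ge h_1+\eta\int\eta\mathcal M\ge c>0$ on $\{v\ne0\}$. Thus (a) fails and (a\*) holds. There is a single class, because $k>0$ when $v,v'\neq0$. Theorem 2.6 therefore gives (b).

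## 4. Preliminary results

### 4.1. Well-posedness and dissipation

This subsection is standard; the dissipation identity goes back to [DGP].

By A3 and the Cauchy–Schwarz inequality, $K$ is bounded on $L^2(\mu)$. By A2 and the definition of $b$, we have $K1=K^*1=b$. In particular $b\in L^2(\mu)$, so $b$ is locally integrable along almost every trajectory. Set

$$
G_tu=\exp\Big(-\int_0^tb\circ\phi_{-s}\,ds\Big)\,u\circ\phi_{-t}.
$$

As in [HKL], a solution is a function $u\in C([0,\infty);L^2(\mu))$ with

$$
u(t)=G_tu_0+\int_0^tG_{t-s}Ku(s)\,ds. \tag{4.1}
$$

Equivalently, for almost every $z$, the function $t\mapsto u(t,\phi_tz)$ is absolutely continuous with derivative $(\mathcal Cu)(t,\phi_tz)$. Picard iteration gives a unique solution $S_tu_0$, and shows that $S_tu_0\ge G_tu_0\ge0$ when $u_0\ge0$. Constants are solutions, so $\|S_tu_0\|_\infty\le\|u_0\|_\infty$.

Let $u_0$ be bounded. Then $|\mathcal Cu|\le2\|u_0\|_\infty b$, so we may differentiate $u(t,\phi_tz)^2$ and integrate against $\mu$. Using $K1=K^*1=b$, we find

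$$
-2\langle\mathcal Cu,u\rangle=D(u):=\iint k(x,v,v')\,|u(x,v)-u(x,v')|^2\,dv'\,d\mu(x,v), \tag{4.2}
$$

$$
E_T(u):=\|u(0)\|^2-\|u(T)\|^2=\int_0^TD(u(t))\,dt. \tag{4.3}
$$

By density, $S_t$ is a contraction of $L^2(\mu)$. The Cauchy–Schwarz inequality in $v'$ also gives

$$
|\mathcal Cu|^2\le b\,\Gamma,\qquad\text{where }\ \Gamma=\int\tilde k(x,v',v)|u(x,v')-u(x,v)|^2\mathcal M(v')\,dv',\quad\int\Gamma\,d\mu=D(u). \tag{4.4}
$$

Since $\mu$ is finite and invariant, (2.1) shows that $\phi_{-s}(U_j)=U_j$ up to a null set. It also shows that $\mathcal C\mathbf 1_{U_j}=0$. Hence each $\mathbf 1_{U_j}$ is stationary. A contraction of a Hilbert space has the same fixed vectors as its adjoint, so

$$
S_tP=PS_t=P. \tag{4.5}
$$

### 4.2. Local coercivity

From now on $p=1$. If $b$ is locally bounded, one may also take $p=2$; this is needed only in Section 6.

Let $A(t,\xi)$ and $B(t,\xi)$ be quantities formed from a bounded solution $u$, with $\xi$ in a nonempty bounded open set $\Sigma$. We write **$A\approx B$ on $\Sigma$** if there are constants $C,T$, independent of $u$, such that

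$$
\|A-B\|_{L^p((0,1)\times\Sigma)}\le C\,E_T(u)^{1/2}.
$$

On bounded subsets of $Z$, it does not matter whether we use $\mu$ or Lebesgue measure. The relation $\approx$ is transitive. It is preserved when we average over a variable, add or remove a variable on which neither side depends, or make the measure-preserving substitution $z\mapsto\phi_sz$. We may also replace $t$ by $t+s$ for fixed $s\ge0$, because $u(s+\cdot)$ is a solution and $E_T(u(s+\cdot))\le E_{T+s}(u)$.

**Lemma 4.1.** *(1) For fixed $s\ge0$, we have $u(t+s,\phi_sz)\approx u(t,z)$ on every bounded open subset of $Z$.*

*(2) We have $u(t,x,v)\approx u(t,x,v')$ on every bounded open set on whose closure $k(x,v,v')>0$.*

*Proof.* The set $Q=\{H\le R\}$ is compact and invariant. By (4.4), $\|\mathcal Cu\|_{L^p(Q)}\le C_QD(u)^{1/2}$; for $p=1$ this uses only $b\in L^1(\mu)$. Integrating along characteristics gives, for $0<t<1$,

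$$
\|u(t+s,\phi_s\,\cdot)-u(t,\cdot)\|_{L^p(Q)}\le C_Q\int_t^{t+s}D(u(\tau))^{1/2}d\tau\le C_Q\sqrt s\,E_{1+s}(u)^{1/2}.
$$

This proves (1). Statement (2) is read off from (4.2) and (4.3). ∎

Call a nonempty bounded open set $N\subset Z$ **flat** if $u(t,z)\approx\langle u(t)\rangle_N$ on $N$. By averaging, it is enough to have $u(t,z)\approx c(t)$ on $N$ for some function $c$, which may depend on $u$.

**Lemma 4.2.** *Every collision pair is contained in a flat set.*

*Proof.* Suppose $k(x_0,v_0,v_0')>0$. Choose $r<1/6$ so that $k>0$ on the closure of $B\times W\times W'$, where these are the balls of radius $3r$ centred at $x_0,v_0,v_0'$. We lift positions to $\mathbb R^d$. Let $\rho(t,x)$ be the average of $u(t,x,\cdot)$ over $W'$. Averaging Lemma 4.1(2) in $v'$ gives $u\approx\rho$ on $B\times W$. A second use of Lemma 4.1(2) extends this to

$$
u(t,x,v)\approx\rho(t,x)\quad\text{on }B\times(W\cup W'). \tag{4.6}
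$$

Set

$$
B_0=B(x_0,sr/2),\qquad W_0=B(v_0,2r),\qquad Y=B(x_0+sv_0,sr),
$$

with $s\in(0,1)$ so small that $s\|\nabla V\|_\infty\le r$ and $\phi_s(B_0\times W_0)\subset B\times W$. By (4.6) and Lemma 4.1(1),

$$
\rho(t+s,X_s(x,v))\approx u(t+s,\phi_s(x,v))\approx u(t,x,v)\approx\rho(t,x)\quad\text{on }B_0\times W_0. \tag{4.7}
$$

We claim that $X_s(x,W_0)\supset Y$ for every $x\in B_0$. Indeed,

$$
|X_s(x,v)-x-sv|\le s^2\|\nabla V\|_\infty/2\le sr/2 .
$$

So for $y\in Y$, the continuous map $v\mapsto v+(y-X_s(x,v))/s$ takes its values at distance less than $r+r/2+r/2=2r$ from $v_0$. By Brouwer's theorem it has a fixed point in $W_0$, which proves the claim.

The map $X_s(x,\cdot)$ is Lipschitz, with a constant $L$ independent of $x$. The area formula therefore gives, for every Borel function $g\ge0$,

$$
\int_Yg(y)\,dy\le L^d\int_{W_0}g(X_s(x,v))\,dv .
$$

Take $g(y)=|\rho(t+s,y)-\rho(t,x)|^p$ and integrate in $(t,x)$. Then (4.7) yields

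$$
\rho(t+s,y)\approx\rho(t,x)\quad\text{for }(x,y)\in B_0\times Y .
$$

Averaging over $y$ gives $\rho(t,x)\approx c(t)$ on $B_0$. By (4.6), the set $B_0\times(W\cup W')$ is flat. ∎

## 5. Characterization of convergence to equilibrium

### 5.1. An observability inequality

**Lemma 5.1.** *Every compact subset of a class $U_j$ is contained in a flat set.*

*Proof.* Flatness is preserved by two operations.

- If $N$ is flat and $s\ge0$, then $\phi_{-s}(N)$ is flat. Indeed, on this set $u(t,z)\approx u(t+s,\phi_sz)\approx\langle u(t+s)\rangle_N$.
- If $N$ and $N'$ are flat and intersect, then $N\cup N'$ is flat. Indeed, $\langle u\rangle_N\approx u\approx\langle u\rangle_{N'}$ on $N\cap N'$.

By Lemma 4.2 and the first operation, each point of $\tilde\Omega$ lies in a flat set. By the second, lying in a common flat set is then an equivalence relation on $\tilde\Omega$. Its equivalence classes are open, so two points of the same connected component are equivalent. The two points of a collision pair are equivalent by Lemma 4.2. Hence all points of $U_j$ are equivalent.

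Fix $z_0\in U_j$. The flat sets containing $z_0$ cover $U_j$. Finitely many of them cover a given compact subset, and their union is flat. ∎

**Proposition 5.2.** *Let $Q\subset\tilde\Omega$ be compact and let $\varepsilon>0$. There are $C,T$ such that every bounded solution satisfies*

$$
\int_0^1\|u(t)-Pu_0\|_{L^p(Q,\mu)}\,dt\le C\,E_T(u)^{1/2}+\varepsilon\|u_0\|. \tag{5.1}
$$

*Proof.* The set $Q$ is a finite union of compact sets $Q\cap U_j$, so we may assume $Q\subset U_j$. Nonempty open subsets of flat sets are flat. Applying Lemma 5.1 to a large compact subset of $U_j$, we thus find a flat set $N$ with $Q\subset N\subset U_j$ and

$$
\Big\|\frac{\mathbf 1_N}{\mu(N)}-\frac{\mathbf 1_{U_j}}{\mu(U_j)}\Big\|\le\varepsilon .
$$

Then $|\langle u(t)\rangle_N-\langle u(t)\rangle_{U_j}|\le\varepsilon\|u_0\|$. By (4.5), $\langle u(t)\rangle_{U_j}$ is the value of $Pu_0$ on $U_j$. The flatness of $N$ now gives (5.1). ∎

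### 5.2. Proof of Theorem 2.4 and Corollary 2.5

**(ii) ⇒ (iii).** By contraction and density, we may assume that $u_0$ is bounded. The solution $w(t)=u(t)-Pu_0$ satisfies $|w|\le2\|u_0\|_\infty$, and its norm is nonincreasing and at most $\|u_0\|$.

Given $\varepsilon>0$, use (ii) to choose a compact set $Q\subset\tilde\Omega$ with $\mu(Z\setminus Q)\le\varepsilon^2$. Then $\|w(t)\|_{L^1(Z\setminus Q,\mu)}\le\varepsilon\|u_0\|$. Apply (5.1), with $p=1$, to $u(\tau+\cdot)$:

$$
\|w(\tau+1)\|^2\le2\|u_0\|_\infty\int_\tau^{\tau+1}\|w(t)\|_{L^1(\mu)}dt
\le2\|u_0\|_\infty\Big(C\big(\|u(\tau)\|^2-\|u(\tau+T)\|^2\big)^{1/2}+2\varepsilon\|u_0\|\Big).
$$

The monotone function $\|u(\tau)\|^2$ has a limit, so the difference on the right tends to $0$ as $\tau\to\infty$. Since $\varepsilon$ is arbitrary, $w(t)\to0$.

**(iii) ⇒ (i) and (iv).** Statement (iv) follows from (4.5). A solution of (2.3) is both $u_0\circ\phi_{-t}$ and $S_tu_0$. As $Pu_0$ is invariant under the flow, $\|u(t)-Pu_0\|$ is constant. By (iii) it is zero, which proves (i).

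**(i) or (iv) ⇒ (ii).** As in [HKL], we use data that never undergo a collision. Suppose that $\mathcal A=Z\setminus\tilde\Omega$ has positive measure. For $t\ge0$ we have $\phi_t(\mathcal A)\subset\mathcal A\subset Z\setminus\omega$. Hence, for bounded $\psi$, the function

$$
u(t)=(\psi\mathbf 1_{\mathcal A})\circ\phi_{-t}
$$

vanishes on $\omega$, and so solves both (2.3) and (2.2).

One of these solutions is not stationary. Otherwise, taking $\psi=\cos2\pi x_i$ and $\psi=\sin2\pi x_i$, we would have $X_t(x,v)=x$ for all rational $t\ge0$ and almost every $(x,v)\in\mathcal A$. This would force $v=0$ almost everywhere on $\mathcal A$, which is impossible.

A non-stationary solution of this form contradicts (i). It also contradicts (iv), because $\|u(t+h)-u(t)\|=\|u(h)-u(0)\|$ does not depend on $t$.

Finally, under (iii) a stationary solution equals its projection by $P$. This proves the last assertion of the theorem. ∎

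*Proof of Corollary 2.5.* If the a.e.i.t. GCC holds and $\#J=1$, then $P$ is the mean, and Theorem 2.4 gives the other two properties. Conversely, each of those properties rules out the non-stationary solution just constructed, so the a.e.i.t. GCC holds. Each also forces the stationary solutions $\mathbf 1_{U_j}$ to be constant, so $\#J=1$. ∎

## 6. Characterization of exponential convergence

We prove Theorem 2.6. As in [HKL], the Lebeau constant controls the first term of Duhamel's formula. The second term is now handled by (5.1).

**(a\*) ⇒ (c).** By (a\*) and the invariance of $\mu$, there is an integer $m$ with $\int_0^mb\circ\phi_t\,dt\ge1$ almost everywhere. Thus $\|G_m\|\le1/2$. Fix $\varepsilon>0$ with $m\varepsilon(1+\|K\|)\le1/4$.

By A4, choose $R$ so that the part of $\tilde k$ on $\{\max(|v|,|v'|)>R\}$ has $L^2(\mathcal M\otimes\mathcal M)$ norm at most $\varepsilon/2$ for almost every $x$. The set

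$$
Q=\Big\{(x,v'):\ |v'|\le R,\ \max_{|v|\le R}\tilde k(x,v',v)\ge\varepsilon/2\Big\}
$$

is a compact subset of $\omega$. If $(x,v')\notin Q$, then for each $v$ either $\max(|v|,|v'|)>R$ or $\tilde k(x,v',v)<\varepsilon/2$. Therefore

$$
\|Ku\|\le\|K\|\,\|u\|_{L^2(Q,\mu)}+\varepsilon\|u\| .
$$

Let $u_0$ be bounded with $Pu_0=0$. Apply (5.1), with $p=2$, to $u(i+\cdot)$ for $i=0,\dots,m-1$. Then (4.1) gives

$$
\|u(m)\|\le\tfrac12\|u_0\|+\int_0^m\|Ku(t)\|\,dt\le\tfrac34\|u_0\|+C\,E_{T+m}(u)^{1/2}.
$$

By (4.3) we also have $\|u_0\|\le\|u(m)\|+E_{T+m}(u)^{1/2}$. Combining the two,

$$
\|u_0\|^2\le16(C+1)^2\big(\|u_0\|^2-\|u(T+m)\|^2\big).
$$

Bounded functions are dense in $\ker P$, because $P$ preserves boundedness. So $S_{T+m}$ has norm less than $1$ on this invariant subspace. Iterating gives (c), with $\bar u=Pu_0$.

**(c) ⇒ (a\*).** By Theorem 2.4, the classes cover almost all of $Z$, and $\bar u=Pu_0$. Choose $T$ with $\|S_T-P\|\le1/2$. Suppose that $\int_0^Tb\circ\phi_t\,dt<\log(4/3)$ on a set of positive measure. That set has subsets $\Sigma$ of arbitrarily small positive measure inside one fixed class $U_j$. Since $S_T\mathbf 1_\Sigma\ge G_T\mathbf 1_\Sigma\ge0$,

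$$
\tfrac34\|\mathbf 1_\Sigma\|\le\|G_T\mathbf 1_\Sigma\|\le\|S_T\mathbf 1_\Sigma\|\le\Big(\tfrac12+\sqrt{\mu(\Sigma)/\mu(U_j)}\Big)\|\mathbf 1_\Sigma\| .
$$

This is false for small $\mu(\Sigma)$, so (a\*) holds. Only A1–A3 were used here.

**The remaining implications.** If (a) holds, then (a\*) holds and $\tilde\Omega=Z$. As $Z$ is connected, $P$ is the mean, and (c) becomes (b). The implication (b) ⇒ (c) is immediate. If $b$ is continuous, so is $z\mapsto\int_0^Tb(\phi_tz)\,dt$, and (a\*) is equivalent to (a). ∎

## Appendix A. The two ways of counting classes

Linking also generates an equivalence relation on the components of $\omega$. For an equivalence class $\gamma$ of that relation, let $O_\gamma$ be the set of points whose forward orbit meets a member of $\gamma$. We check that the sets $O_\gamma$ are exactly the sets $U_j$, which recovers [HKL, Lemma 3.1].

The $O_\gamma$ are open and cover $\tilde\Omega$. They are disjoint, because two components of $\omega$ met by one trajectory are linked. So each $O_\gamma$ is a union of components of $\tilde\Omega$. Each collision pair lies in a single $O_\gamma$, so $O_\gamma$ is a union of classes $U_j$.

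Conversely, (2.1) shows that linked components of $\omega$ lie in the same $U_j$, together with their backward orbits. Hence $O_\gamma$ is a single class.
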